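\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theorembodyfont{\rmfamily}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\weak}{\stackrel{*}{\rightharpoonup}}
\newcommand{\lapfr}{(-\Delta)^\frac{1}{2}}
\DeclareMathOperator{\loc}{loc}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}

\begin{document}
\title{An elementary proof of half-quantization for the nonlocal Liouville equation in $\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short real-variable proof of the compactness theorem of Da Lio and Martinazzi for solutions of $\lapfr u_k=K_ke^{u_k}$ in $\R$, where $K_k$ is bounded in $L^\infty$ and may change sign, and $e^{u_k}$ is bounded in $L^1$. The theorem says that the curvature concentrating at a blow-up point is at least $\pi$, and is exactly $\pi$ if $u_k$ has a finite limit. The original proof uses holomorphic immersions of the disk, an analysis of pinched curves and Blank's theory of immersed curves. We replace these with Jensen's inequality and one induction on dyadic scales.
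\end{abstract}

\section{Introduction}
Sequences of conformal metrics with bounded curvature and bounded volume can lose compactness by concentration, and one would like to know how much curvature concentrates at a point. In dimension $2$ the classical result is due to H. Br\'ezis and F. Merle.

\begin{Theorem}[\cite{BM}]\label{thbm}
Let $-\Delta u_k=K_ke^{2u_k}$ in a bounded domain $\Omega\subset\R^2$, with $0\le K_k\le\bar\kappa$ and $\|e^{2u_k}\|_{L^1}\le\bar A$. Then a subsequence either is bounded in $L^\infty_{\loc}(\Omega)$, or tends to $-\infty$ locally uniformly outside a finite, possibly empty, set $\{x_1,\dots,x_N\}$. In the latter case $K_ke^{2u_k}\weak\sum_j\alpha_j\delta_{x_j}$ with $\alpha_j\ge2\pi$.
\end{Theorem}

If moreover $K_k$ converges in $C^0$, then $\alpha_j\in4\pi\mathbb{N}$, by a theorem of Y. Y. Li and I. Shafrir \cite{LS}. In dimension $1$, F. Da Lio, L. Martinazzi and T. Rivi\`ere \cite{DMR} discovered that a quantization holds on $S^1$ with no assumption of sign or continuity on the curvatures. Da Lio and Martinazzi then proved the following theorem on $\R$, which is the subject of this paper. We refer to the appendix for $L_\frac12(\R)$ and $\lapfr$.

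\begin{Theorem}[Thm 1.2, \cite{DM}]\label{main}
Let $u_k\in L_\frac12(\R)$ satisfy
\begin{equation}\label{equk}
\lapfr u_k=K_ke^{u_k}\quad\text{in }\R,\qquad \|K_k\|_{L^\infty}\le\bar\kappa,\qquad \|e^{u_k}\|_{L^1}\le\bar L,
\end{equation}
and pass to a subsequence with $K_k\weak K_\infty$ in $L^\infty(\R)$ and $K_ke^{u_k}\weak\mu$ as Radon measures. Then for a further subsequence and a finite, possibly empty, set $B=\{x_1,\dots,x_N\}\subset\R$, either
\begin{enumerate}
\item $u_k\to u_\infty$ locally uniformly in $\R\setminus B$ and weakly in $W^{1,p}_{\loc}(\R\setminus B)$ for every $p<\infty$, where $u_\infty\in L_\frac12(\R)$ and
$$\lapfr u_\infty=\mu=K_\infty e^{u_\infty}+\sum_{j=1}^N\pi\delta_{x_j}\quad\text{in }\R,\quad\text{or}$$
\item $u_k\to-\infty$ locally uniformly in $\R\setminus B$, and $\mu=\sum_{j=1}^N\alpha_j\delta_{x_j}$ with every $\alpha_j\ge\pi$.
\end{enumerate}
\end{Theorem}

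In \cite[Thm 1.2]{DM} the convergence in $W^{1,p}_{\loc}$ is written with a plain arrow. It has to be read as weak convergence, as in the compactness result \cite[Thm 3.2]{DM} from which it is derived. Strong convergence is false in general, although it holds if $K_k\to K_\infty$ in $L^1_{\loc}$. Both facts are proved in Remark \ref{strong}. We also recover the refinement for non-negative curvatures.

\begin{Theorem}[Thm 1.3, \cite{DM}]\label{positive}
If in Theorem \ref{main} all the $K_k$ are non-negative, then $B=\emptyset$ in case 1, and every $\alpha_j>\pi$ in case 2.
\end{Theorem}

The difficulty of Theorem \ref{main} lies in the bound $\mu(\{x_j\})\ge\pi$ for the \emph{signed} measure $\mu$, since curvature of both signs may be present at an unbounded number of scales. The only earlier proof that we know is that of \cite{DM}, surveyed in \cite{DMR2}. It turns $u_k$ into a holomorphic immersion of the disk with a boundary singularity and decomposes the limit curve at its pinched points. It then recovers the pieces by M\"obius transformations, using \cite{DMR}, and bounds their rotation index by extending a theorem of Blank. We use none of these results, and we never take limits of rescaled solutions.

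Our argument is the following. Suppose that $\mu(\{x_j\})<\pi$ and fix one large $k$. At each dyadic scale, merge into clusters the intervals carrying more than one unit of $|K_k|e^{u_k}$. Along nested clusters whose signed curvature stays below $\pi-\ve$, the curvature left behind from one scale to the next decays geometrically. Hence such a cluster always contains a cluster of the next scale whose signed curvature is still below $\pi-\ve$. This descent never stops, whereas an integrable function has no clusters at small scales.

Several ingredients are known. Lemma \ref{lemBM} and Proposition \ref{propconv} follow the method of \cite{BM}, adapted to dimension $1$ in \cite{DMR}, and the representation formula of the appendix is standard (compare \cite[Prop. 5.5]{DMR}). Lemma \ref{lemle} has a familiar analogue for surfaces of finite area, see e.g. \cite[Section 2]{CLW}. Geometric decay on necks is a usual tool in dimension $2$, see \cite{LS,CL,CLW}. In particular J. Chen and Y. Li \cite[Section 4.4]{CL} use a bubble tree to exclude non-trivial bubbles where the \emph{positive part} of the curvature concentrates less than $2\pi$. What we add is the stopping-time argument of Proposition \ref{propge}, which needs a bound only on the signed mass.

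\section{Logarithmic potentials and convergence away from the blow-up set}

We write $B_r(x):=(x-r,x+r)$ and
$$f_k:=K_ke^{u_k},\qquad \mu_k:=f_k\,dx,\qquad M:=\max\{1,\bar\kappa\bar L\},$$
so that $|\mu_k|(\R)\le M$. Constants $C$ never depend on $k$. By Lemma \ref{lemrep} we have, almost everywhere,
\begin{equation}\label{rep}
u_k=c_k+G\mu_k,\qquad c_k\le\log\frac{\bar L}{\pi},\qquad G\sigma(x):=\frac1\pi\int_\R\log\frac{\sqrt{1+y^2}}{|x-y|}\,d\sigma(y).
\end{equation}
We pass to a subsequence such that $c_k\to c_\infty\in[-\infty,\infty)$ and $|\mu_k|\weak\nu$. Then $|\mu|\le\nu$ and $\nu(\R)\le M$, so that the set
$$B:=\{x\in\R:\nu(\{x\})>1\}=\{x_1,\dots,x_N\}$$
is finite. We set $\alpha_j:=\mu(\{x_j\})$.

For $r>0$ and a finite signed measure $\sigma$ we split $G\sigma=P_r\sigma+R_r\sigma$, where
\begin{align}
P_r\sigma(x)&:=\frac1\pi\int_{B_r(x)}\log\frac{r}{|x-y|}\,d\sigma(y)=\frac1\pi\int_0^r\sigma(B_t(x))\,\frac{dt}{t},\label{defP}\\
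R_r\sigma(x)&:=\frac1\pi\int_\R\log\frac{\sqrt{1+y^2}}{\max\{r,|x-y|\}}\,d\sigma(y).\label{defR}
\end{align}
The logarithm in \eqref{defR} is $\frac1r$-Lipschitz in $x$, and is bounded in $y$ when $x=0$. Therefore for fixed $r$ the functions $R_r\mu_k$ and $R_r\mu$ are locally uniformly bounded. In particular, for every bounded interval $I$,
\begin{equation}\label{dom}
|f_k|\le C(r,I)\,e^{P_r\mu_k}\quad\text{a.e. in }I.
\end{equation}

\begin{Lemma}\label{lemBM}
Let $r>0$ and let $E\subset\R$ be a measurable set such that $|\mu_k|(B_r(x))\le\frac\pi2$ for every $x\in E$. Then
$$\int_Ee^{P_r|\mu_k|}dx\le\int_Ee^{\frac32P_r|\mu_k|}dx\le|E|+6Mr.$$
\end{Lemma}

\begin{proof}
The first inequality holds because $P_r|\mu_k|\ge0$. For $x\in E$ the measure $\frac2\pi|\mu_k|$ has mass at most $1$ on $B_r(x)$. Jensen's inequality, with the missing mass given to the value $0$, yields
$$e^{\frac32P_r|\mu_k|(x)}\le1+\frac2\pi\int_{B_r(x)}\left(\frac r{|x-y|}\right)^{\frac34}d|\mu_k|(y).$$
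Integrate over $E$ and use $\int_{-r}^r(r/|t|)^{3/4}dt=8r$.
\end{proof}

\begin{Proposition}\label{propconv}
One of the following holds.
\begin{enumerate}
\item $c_\infty\in\R$, and $u_k\to u_\infty:=c_\infty+G\mu\in L_\frac12(\R)$ locally uniformly in $\R\setminus B$ and weakly in $W^{1,p}_{\loc}(\R\setminus B)$ for every $p<\infty$. Moreover $\|e^{u_\infty}\|_{L^1}\le\bar L$ and
$$\lapfr u_\infty=\mu=K_\infty e^{u_\infty}+\sum_{j=1}^N\alpha_j\delta_{x_j}.$$
\item $c_\infty=-\infty$, $u_k\to-\infty$ locally uniformly in $\R\setminus B$, and $\mu=\sum_{j=1}^N\alpha_j\delta_{x_j}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $z\notin B$. Since $\nu(\{z\})<\frac\pi2$, there is $r>0$ with $|\mu_k|(B_{4r}(z))\le\frac\pi2$ for $k$ large. By \eqref{dom} and Lemma \ref{lemBM}, $(f_k)$ is bounded in $L^{3/2}(B_{3r}(z))$. By H\"older's inequality $P_r\mu_k$ is then uniformly bounded in $B_{2r}(z)$, and hence so are $G\mu_k$ and $f_k$. In $B_r(z)$ we have
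\begin{equation}\label{der}
(G\mu_k)'(x)=-\mathcal H(f_k\chi_{B_{2r}(z)})(x)-\frac1\pi\int_{\R\setminus B_{2r}(z)}\frac{d\mu_k(y)}{x-y}.
\end{equation}
Here $\mathcal H$ is the Hilbert transform, which is bounded on $L^p(\R)$ for $1<p<\infty$ by M. Riesz's theorem. The last term is bounded in $C^1(B_r(z))$. Thus $(G\mu_k)$ is bounded in $W^{1,p}(B_r(z))$ for every $p<\infty$.

For $\varphi\in C_c^\infty(\R)$ the function $y\mapsto\int\varphi(x)\log\frac{\sqrt{1+y^2}}{|x-y|}dx$ is continuous and vanishes at infinity, so $G\mu_k\to G\mu$ as distributions. By the above bound the convergence is weak in $W^{1,p}_{\loc}(\R\setminus B)$ and locally uniform in $\R\setminus B$.

Together with \eqref{rep} this gives the behaviour of $u_k$ in both cases. It follows that on $\R\setminus B$ we have $\mu=K_\infty e^{u_\infty}dx$ in case 1 and $\mu=0$ in case 2. The remaining claims on $u_\infty$ follow from Fatou's lemma and Lemma \ref{lemrep}.
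\end{proof}

\section{The mass at a blow-up point and proof of Theorems \ref{main} and \ref{positive}}

Throughout this section we fix $a\in B$ and set $\alpha:=\mu(\{a\})$.

\subsection{Proof of Theorem \ref{main}}

\begin{Lemma}\label{lemle}
If case 1 of Proposition \ref{propconv} occurs, then $\alpha\le\pi$.
\end{Lemma}

\begin{proof}
For $0<\rho<1$ set
$$m_\rho(y):=\frac1{2\rho|\log\rho|}\int_{B_\rho(a)}\log^+\frac1{|x-y|}\,dx.$$
Then $0\le m_\rho(y)\le m_\rho(a)=1+|\log\rho|^{-1}$, and $m_\rho(y)\to0$ as $\rho\to0$ if $y\ne a$. By dominated convergence $\int m_\rho\,d\mu\to\alpha$. Since $u_\infty-P_1\mu$ is bounded near $a$, Jensen's inequality gives
$$\left(\frac\alpha\pi+o(1)\right)|\log\rho|=\frac1{2\rho}\int_{B_\rho(a)}u_\infty\,dx\le\log\frac{\bar L}{2\rho}\quad\text{as }\rho\to0,$$
hence $\alpha\le\pi$.
\end{proof}

\begin{Proposition}\label{propge}
In both cases of Proposition \ref{propconv} we have $\alpha\ge\pi$.
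\end{Proposition}

\begin{proof}
Suppose that $\alpha<\pi$. Fix $\ve\in(0,1)$ and then $r>0$ such that
\begin{equation}\label{choice}
\alpha<\pi-4\ve,\qquad \nu(\{x:0<|x-a|\le8Mr\})<\ve,
\end{equation}
and set $r_n:=2^{-n}r$ and $q:=2^{-\ve/\pi}<1$.

\medskip
\noindent\emph{Step 1: the clusters.} Given $k$, for $n\ge0$ consider the open set
$$\Omega_n:=\bigcup\big\{B_{2r_n}(z):z\in\R,\ |\mu_k|(B_{2r_n}(z))>1\big\}.$$
These sets have the following properties.
\begin{itemize}
\item[(a)] Each connected component $I$ of $\Omega_n$ has $|\mu_k|(I)>1$, so there are finitely many of them. Since $f_k\in L^1(\R)$, we have $\Omega_n=\emptyset$ for $n$ large (depending on $k$).
\item[(b)] If $x\in\Omega_{n+1}$, then $B_{r_n}(x)\subset\Omega_n$. Indeed $x\in B_{r_n}(z)$ for some $z$ with $|\mu_k|(B_{r_n}(z))>1$, and $B_{r_n}(x)\subset B_{2r_n}(z)$. If $x\notin\Omega_{n+1}$, then $|\mu_k|(B_{r_n}(x))\le1$.
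\item[(c)] $|\Omega_n|\le\int_\R|\mu_k|(B_{4r_n}(x))\,dx\le8Mr_n$, because the integrand exceeds $1$ on $\Omega_n$.
\end{itemize}
We call $I_0\supset I_1\supset\dots\supset I_n$ a \emph{chain} if $a\in I_0$ and, for $0\le j\le n$,
$$I_j\text{ is a component of }\Omega_j\quad\text{and}\quad\mu_k(I_j)\le\pi-\ve.$$

\medskip
\noindent\emph{Step 2: decay along a chain.} We claim that every chain satisfies
\begin{equation}\label{decay}
|\mu_k|(I_n\setminus\Omega_{n+1})\le C_0q^n,
\end{equation}
with $C_0$ independent of $k$, of $n$ and of the chain.

Let $x\in I_n$, $0\le j<n$ and $r_{j+1}<t\le r_j$. By (b) and (c) we have $B_t(x)\subset I_j\subset B_{16Mt}(x)$, hence
$$\mu_k(B_t(x))\le\pi-\ve+|\mu_k|\big(B_{16Mt}(x)\setminus B_t(x)\big).$$
We integrate this over $(r_n,r)$ with respect to $dt/t$. A point $y$ lies in $B_{16Mt}(x)\setminus B_t(x)$ only when $\frac{|x-y|}{16M}<t\le|x-y|$, so by Fubini's theorem the last term contributes at most $M\log(16M)$. With \eqref{defP} we obtain
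$$P_r\mu_k\le P_{r_n}|\mu_k|+\left(1-\frac\ve\pi\right)n\log2+\frac M\pi\log(16M)\quad\text{a.e. in }I_n.$$
Since $I_n\subset I_0\subset B_{8Mr}(a)$, \eqref{dom} gives $|f_k|\le C2^nq^ne^{P_{r_n}|\mu_k|}$ a.e. in $I_n$. By (b), Lemma \ref{lemBM} applies to $E=I_n\setminus\Omega_{n+1}$ with radius $r_n$, and $|E|\le8Mr_n$ by (c). Thus
$$|\mu_k|(E)\le C2^nq^n\cdot14Mr_n=14CMr\,q^n,$$
which is \eqref{decay}.

\medskip
\noindent\emph{Step 3: a long chain exists.} Fix $m$ such that
\begin{equation}\label{tail}
C_0\sum_{j\ge m}q^j<\ve.
\end{equation}
Since $\nu(\{a\})>1$, for $k$ large we have $B_{2r_m}(a)\subset\Omega_m\subset\dots\subset\Omega_0$. For $j\le m$ let $I_j$ be the component of $\Omega_j$ containing $a$, so that $B_{2r_m}(a)\subset I_j\subset B_{8Mr}(a)$. Take $\varphi\in C_c(B_{2r_m}(a))$ with $0\le\varphi\le1$ and $\varphi=1$ on $B_{r_m}(a)$. Then
$$\max_{j\le m}\mu_k(I_j)\le\int_\R\varphi\,d\mu_k+|\mu_k|(\{x:r_m\le|x-a|\le8Mr\}).$$
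By \eqref{choice} and $|\mu|\le\nu$, the upper limit of the right-hand side as $k\to\infty$ is at most $\alpha+2\ve<\pi-2\ve$. We can therefore fix $k$, for the rest of the proof, such that $I_0\supset\dots\supset I_m$ is a chain and $\mu_k(I_m)\le\pi-2\ve$.

\medskip
\noindent\emph{Step 4: the chain never ends.} For $n\ge m$ set
$$\beta_n:=\pi-2\ve+C_0\sum_{m\le j<n}q^j,$$
so that $0<\beta_n<\pi-\ve$ by \eqref{tail}. Suppose that $I_0\supset\dots\supset I_n$ is a chain with $n\ge m$ and $\mu_k(I_n)\le\beta_n$, as is the case for $n=m$. By \eqref{decay}, \eqref{tail} and (a),
$$|\mu_k|(I_n\setminus\Omega_{n+1})\le C_0q^n<1<|\mu_k|(I_n).$$
Hence $I_n\cap\Omega_{n+1}$ is not empty. As $\Omega_{n+1}\subset\Omega_n$, it is a union of components $J_1,\dots,J_\ell$ of $\Omega_{n+1}$, with $\ell\ge1$, and
$$\sum_{i=1}^\ell\mu_k(J_i)=\mu_k(I_n)-\mu_k(I_n\setminus\Omega_{n+1})\le\beta_n+C_0q^n=\beta_{n+1}.$$
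Some $J_i$ thus has $\mu_k(J_i)\le\beta_{n+1}/\ell\le\beta_{n+1}$, and $I_{n+1}:=J_i$ extends the chain. By induction $\Omega_n\ne\emptyset$ for every $n$, which contradicts (a).
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main} (completed).} Apply Proposition \ref{propconv}. By Proposition \ref{propge} we have $\alpha_j\ge\pi$ for every $j$. In case 1, Lemma \ref{lemle} then gives $\alpha_j=\pi$. \hfill$\square$

\begin{Remark}\label{strong}
If in case 1 we also have $K_k\to K_\infty$ in $L^1_{\loc}(\R)$, then $f_k$ converges in $L^p_{\loc}(\R\setminus B)$, and \eqref{der} shows that $u_k\to u_\infty$ strongly in $W^{1,p}_{\loc}(\R\setminus B)$ for every $p<\infty$.

Under \eqref{equk} alone this fails. The function $U(x)=\log\frac2{1+x^2}$ solves $\lapfr U=e^U$. Take a real Schwartz function $\eta\not\equiv0$ with $\hat\eta$ supported in $[-1,1]$, and set $u_k:=U+\frac1k\eta\cos kx$. For $k\ge1$ we have $\lapfr(\eta e^{ikx})=-i(\eta e^{ikx})'$, so \eqref{equk} holds with the uniformly bounded functions
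$$K_k=e^{-u_k}\left(e^U+\eta\cos kx+\tfrac1k\eta'\sin kx\right).$$
Here $u_k\to U$ uniformly, but $u_k'-U'=-\eta\sin kx+O(1/k)$. So no subsequence converges strongly in $W^{1,1}_{\loc}$ outside a finite set.
\end{Remark}

\subsection{Proof of Theorem \ref{positive}}

Now $\mu_k\ge0$ and $\nu=\mu$. By Theorem \ref{main} it suffices to exclude $\alpha=\pi$.

Fix $r>0$ with $\nu(\{x:0<|x-a|\le r\})<1$. Since $\nu(\{a\})>1$, for $k$ large there is a smallest $\rho_k>0$ such that $\max_{|z-a|\le r}\mu_k(B_{\rho_k}(z))=1$, and $\rho_k\to0$. Let $z_k$ attain the maximum. Any limit point $z$ of $(z_k)$ has $\nu(\{z\})\ge1$, so $z_k\to a$. Set $h_k(t):=c_k+R_t\mu_k(z_k)$. Since $R_t\mu_k$ is $\frac M{\pi t}$-Lipschitz, for a.e. $x$ we have
\begin{equation}\label{osc}
|u_k(x)-h_k(t)-P_t\mu_k(x)|\le\frac M\pi\quad\text{whenever }t\ge|x-z_k|.
\end{equation}
Taking $t=\rho_k$ and applying Lemma \ref{lemBM} with $E=B_{\rho_k}(z_k)$, we get
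$$1=\mu_k(B_{\rho_k}(z_k))\le C\rho_ke^{h_k(\rho_k)}.$$

Assume that $\alpha=\pi$. Given $\ve>0$ there is $\delta>0$ such that $\mu_k(B_\delta(z_k))\le(1+\ve)\pi$ for $k$ large. Then for $\rho_k<t<\delta$
$$h_k(\rho_k)-h_k(t)=\frac1\pi\int_{\rho_k}^t\mu_k(B_s(z_k))\,\frac{ds}s\le(1+\ve)\log\frac t{\rho_k}.$$
Using \eqref{osc} with $t=|x-z_k|$ and $P_t\mu_k\ge0$, we find
$$e^{u_k(x)}\ge c\,\rho_k^\ve\,|x-z_k|^{-1-\ve}\quad\text{for a.e. $x$ with }\rho_k<|x-z_k|<\delta,$$
where $c>0$ depends only on $\bar\kappa$ and $\bar L$. Integrating and letting $k\to\infty$ gives $\bar L\ge2c/\ve$, which is false for $\ve$ small. \hfill$\square$

\appendix
\section{Appendix: the half-Laplacian and the representation formula}

For $\varphi$ in the Schwartz space $\mathcal S$, the function $\lapfr\varphi$ has Fourier transform $|\xi|\hat\varphi(\xi)$. We recall the classical facts that $(1+x^2)\lapfr\varphi$ is bounded and that
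\begin{equation}\label{fund}
\int_\R\lapfr\varphi\,dx=0,\qquad\frac1\pi\int_\R\log\frac1{|x-y|}\,\lapfr\varphi(x)\,dx=\varphi(y).
\end{equation}
Let $d\omega:=\frac{dx}{\pi(1+x^2)}$, a probability measure on $\R$. One sets $L_\frac12(\R):=L^1(\R,\omega)$, and for $u$ in this space $\lapfr u$ is the tempered distribution $\varphi\mapsto\int_\R u\,\lapfr\varphi\,dx$.

\begin{Lemma}\label{lemrep}
Let $\sigma$ be a finite signed measure on $\R$ and let $G\sigma$ be as in \eqref{rep}. Then $G\sigma\in L_\frac12(\R)$, and the solutions $u\in L_\frac12(\R)$ of $\lapfr u=\sigma$ are exactly the functions $u=c+G\sigma$ with $c\in\R$. Moreover $c\le\log(\|e^u\|_{L^1}/\pi)$.
\end{Lemma}

\begin{proof}
Set $g(x,y):=\log\frac{\sqrt{1+y^2}}{|x-y|}$. The Poisson formula for $z\mapsto\log|z-y|$ in the upper half-plane, evaluated at $z=i$, gives $\int g(x,y)\,d\omega(x)=0$. By the Cauchy--Schwarz inequality $g(x,y)\ge-\frac12\log(1+x^2)$. Hence
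$$\int_\R|g(x,y)|\,d\omega(x)=2\int_\R g^-(x,y)\,d\omega(x)\le C\quad\text{for every }y\in\R.$$
Fubini's theorem and \eqref{fund} now give $G\sigma\in L_\frac12(\R)$, $\int G\sigma\,d\omega=0$ and $\lapfr(c+G\sigma)=\sigma$.

If $u$ is any solution, then $h:=u-G\sigma$ satisfies $\lapfr h=0$. Every $\psi$ with $\hat\psi\in C_c^\infty(\R\setminus\{0\})$ has the form $\lapfr\varphi$ with $\varphi\in\mathcal S$, so $\hat h$ is supported at the origin and $h$ is a polynomial. Since $h\in L_\frac12(\R)$, it is a constant $c$. Finally, by Jensen's inequality,
$$c=\int_\R u\,d\omega\le\log\int_\R e^u\,d\omega\le\log\frac{\|e^u\|_{L^1}}\pi.$$
\end{proof}

\end{document}
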